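\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\UDP}{\textsf{UDP}}
\newcommand{\SMP}{\textsf{SMP}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\scnf}{\sigma_{\mathrm{CNF}}}

\title{Independent Set, Induced Matching, and Pricing:\\ Converses to Subexponential-Time Hardness of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chalermsook, Laekhanukit and Nanongkai derived nearly tight inapproximability results for independent set, induced matching and hypergraph pricing from the Exponential Time Hypothesis. They asked whether such a hypothesis is necessary, that is, whether faster algorithms for SAT would give better polynomial-time approximations for pricing. We show that they would. Let $\sigma$ be the infimum of the exponents $s$ for which 3SAT formulas of size $N$ can be decided in randomized time $O(2^{N^s})$. Let $\scnf$ be the corresponding exponent for CNF formulas with $N$ variables. Our two converses are as follows.
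\begin{itemize}
\item If $n^{\theta}$ is the polynomial-time approximability threshold of pricing with $n$ items, then
$\sigma\le\theta/(1-\theta)\le\min\{2\sigma,\scnf\}$.
In particular, pricing is hard to approximate within some polynomial factor \emph{if and only if} $\sigma>0$.
\item For $r=n^a$ with $0<a\le 1/2$, an $r$-approximation for maximum independent set needs time $2^{(n/r)^{1-o(1)}}$ \emph{if and only if} $\sigma=1$.
\end{itemize}
We also give an $O(r)$-approximation for maximum induced matching in general graphs that runs in time $2^{n/r}\poly(n)$. This answers a second question of the same authors up to a constant factor.

We do not settle their question on total fixed-parameter inapproximability of independent set, which remains open under $\mathsf{FPT}\ne\mathsf{W[1]}$. We do prove that the encoding method behind the best known ratio, $k^{1-\epsilon}$, cannot reach $k^{1-o(1)}$, even with nonlinear encodings.
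\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

This paper asks which assumptions are needed for a group of inapproximability results. Chalermsook, Laekhanukit and Nanongkai~\cite{CLN} showed that, under the Exponential Time Hypothesis (ETH), pricing $n$ items has no polynomial-time $n^{1/2-\epsilon}$-approximation. They also showed that an $r$-approximation for independent set needs time $2^{n^{1-\epsilon}/r^{1+\epsilon}}$. Pricing has an $n^\delta$-approximation in quasi-polynomial time, so an ordinary NP-hardness proof is not to be expected. This does not tell us whether the hardness really depends on SAT needing nearly exponential time, and that question is left open in~\cite{CLN}.

The question has become more pressing. Two recent preprints~\cite{OpenAI,Anthropic} give $2^{o(n)}$-time algorithms for 3SAT and so refute the ETH. The MIT Hardness Group~\cite{MIT} proposes a return to the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}, which excludes only time $2^{N^{1-\epsilon}}$. The reductions of~\cite{CLN} remain meaningful under the randomized form of the SH. We prove implications in the opposite direction, which describe what happens to these approximation problems for every possible complexity of SAT.

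\subsection{Problems}

\paragraph{$k$-Hypergraph Pricing}
There are $n$ items and $m$ consumers, each listed separately in the input. Consumer $c$ has a budget $B_c$ and a nonempty set $S_c$ of at most $k$ items. Given prices $p$, her cost is $\min_{i\in S_c}p(i)$ in unit-demand pricing (\UDP) and $\sum_{i\in S_c}p(i)$ in single-minded pricing (\SMP). She pays this cost if it is at most $B_c$ and pays nothing otherwise. The goal is to maximize the revenue. Ratios $O(k)$~\cite{BB} and $O(\sqrt{n\log n})$~\cite{CLN} are achievable in polynomial time. Hardness results before~\cite{CLN} appear in~\cite{BK,CCKK}.

\paragraph{Induced Matching}
A matching is \emph{induced} if its end-vertices span no other edge. The algorithms of~\cite{CLN} find an $r$-approximate maximum induced matching in time $2^{n/r}\poly(n)$ in bipartite graphs. In general graphs of maximum degree $\Delta$ they take time $2^{(n/r)\log\Delta}\poly(n)$. That paper asks whether the factor $\log \Delta$ can be removed.

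\paragraph{Independent Set}
An $r$-approximate maximum independent set can be found in time $2^{n/r}\poly(n)$~\cite{CKPW,BEP}. Bansal et al.~\cite{Bansal} save a further factor of about $\log r$ in the exponent.

The parameterized version is usually stated for cliques. It is conjectured that no fixed-parameter algorithm distinguishes clique number $K$ from clique number less than $g(K)$, for any unbounded computable $g$. This was proved under Gap-ETH~\cite{Gap}, and recently under the hypothesis that $k$-Clique has no $n^{o(k)}$-time algorithm~\cite{Note}. Under $\mathsf{FPT}\neq\mathsf{W[1]}$, the work of Lin~\cite{Lin} and of Karthik and Khot~\cite{KK} was followed by the theorem of Chen, Laekhanukit and Zheng~\cite{CLZ}, which covers $g(K)=K^\epsilon$ for every fixed $\epsilon>0$.

\subsection{Our Results}

All algorithms in this paper may be randomized, with bounded error. The \emph{size} of a 3CNF formula is its number of variables plus its number of clauses. Following~\cite{SH}, define
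\begin{align*}
\sigma&=\inf\{s>0:\text{3SAT of size $N$ can be decided in time $O(2^{N^s})$}\},\\
\scnf&=\inf\{s>0:\text{CNF-SAT with $N$ variables and length $L$ can be decided in time $2^{N^s}\poly(L)$}\}.
\end{align*}
Then $0\le\sigma\le\scnf\le1$, and the randomized SH says that $\sigma=1$. Fix either buying rule, and let $\theta$ be the infimum of the exponents $a$ for which pricing, with $k$ unrestricted, has a polynomial-time $O(n^a)$-approximation. By~\cite{CLN}, $\theta\le1/2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
\hline
\textbf{Hardness statement}&\textbf{Sufficient} (via~\cite{CLN})&\textbf{Necessary} (this paper)\\
\hline
Pricing, every polylogarithmic ratio&3SAT not quasi-polynomial&the same\\
Pricing, some ratio $n^{\Omega(1)}$&$\sigma>0$&$\sigma>0$\\
Pricing, every ratio $n^{1/2-\epsilon}$&$\sigma=1$&$\scnf=1$ and $\sigma\ge1/2$\\
Pricing, every ratio $k^{1-\epsilon}$, $k=n^\kappa$&$\kappa<\sigma/(1+\sigma)$&$\kappa\le\sigma$\\
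Independent set, time $2^{(n/r)^{1-o(1)}}$&$\sigma=1$&$\sigma=1$\\
\hline
\end{tabular}
\caption{Assumptions behind the hardness results.}
\end{table}

Our main result places the approximability of pricing between two versions of satisfiability.

\begin{theorem}[Approximability of pricing; proof in Section~\ref{sec:pricing}]\label{thm:pricing}
The following hold for both \UDP{} and \SMP.
\begin{enumerate}
\item[(a)] $\sigma\le\dfrac{\theta}{1-\theta}\le\min\{2\sigma,\scnf\}$.
\item[(b)] A polynomial-time $(\log n)^{O(1)}$-approximation exists if and only if 3SAT can be decided in quasi-polynomial time.
\item[(c)] Let $k=n^\kappa$, where $0<\kappa\le1$ is fixed. If $\kappa>\sigma$, there is a polynomial-time $O(k^{1-\delta})$-approximation for some $\delta>0$. If $\kappa<\sigma/(1+\sigma)$, there is none for any $\delta>0$.
\end{enumerate}
\end{theorem}

The new content is the algorithms. The lower bounds come from changing the parameters in the reduction of~\cite{CLN}.

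For independent set we get an exact equivalence with the randomized SH. Let $\mu(a)$ be the infimum of the exponents $\mu$ for which an $O(n^a)$-approximation can be found in time $2^{O(n^{(1-a)\mu})}\poly(n)$.

\begin{theorem}[Independent set; proof in Section~\ref{sec:is}]\label{thm:is}
For every $0<a\le1/2$ we have $\sigma\le\mu(a)\le2\sigma/(1+\sigma)$. In particular, $\mu(a)=1$ if and only if $\sigma=1$.
\end{theorem}

The next result is unconditional.

\begin{theorem}[Induced matching in general graphs; proof in Section~\ref{sec:im}]\label{thm:im}
For every $r\ge1$, maximum induced matching in $n$-vertex graphs has an $O(r)$-approximation that runs in time $2^{n/r}\poly(n)$.
\end{theorem}

The most important related question is the parameterized conjecture under $\mathsf{FPT}\ne\mathsf{W[1]}$, and here we fall short. What we can show is a limit on the present method. The reduction of~\cite{CLZ} encodes $m$ symbols at $K$ sites, storing $d$ symbols' worth of information at each site. Among any $s$ sites, each symbol must be recoverable from some pair. This gives a gap of $K$ versus $s$. The parameter $d$ enters the exponent of the output size, so it must stay bounded as $m$ grows. The construction of~\cite{CLZ} achieves $K=(s-1)^d$.

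\begin{theorem}[Limit of pairwise recovery; formal statement and proof in Section~\ref{sec:limit}]\label{thm:limit}
Every such encoding with $m\ge4(d+1)^3$, linear or not, has $K<(4s)^{d+1}$.
\end{theorem}

\subsection{Techniques}

The main step is to turn a pricing instance, which may have exponentially many consumers, into satisfiability instances whose size depends only on $n/r$ and $\log n$. We first express both buying rules as one \emph{level assignment problem}. It is a weighted relative of the maximum expanding sequence problem of Briest and Krysta~\cite{BK}.

The other tools are known. Using a single price goes back to Guruswami et al.~\cite{GHK}. Restricting to a $1/r$ fraction of the items is the idea of~\cite{CKPW,BEP,CLN}. Sampling consumers and taking a union bound over price vectors is standard~\cite{BBHM}. To make an instance sparse we guess a small part of the solution, called a \emph{fingerprint}. This is the method of Kleitman and Winston~\cite{KW}, and similar branching is used for exponential-time approximation in~\cite{Bansal}. The computation behind Theorem~\ref{thm:is} resembles the quantitative use of the sparsification lemma~\cite{IPZ} described in~\cite{MIT}.

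\subsection{Organization}

Section~\ref{sec:overview} outlines the converse for pricing, and Section~\ref{sec:prelim} states the results we quote. Sections~\ref{sec:pricing} to~\ref{sec:limit} prove the four theorems in order.

\section{Overview of the Converse}\label{sec:overview}

This section is informal and ignores factors polylogarithmic in $n$.

\subsection{Step I: Pricing $\rightarrow$ Level Assignment}
Only $h\approx\log m$ prices matter. A unit-demand consumer is governed by her cheapest item. After a random thinning of the items, a single-minded consumer is governed by her most expensive item. In both cases her payment depends on the first of her items in some order of the $h$ price levels.

\subsection{Step II: Level Assignment $\rightarrow$ A Small Sample}
Suppose we aim for ratio $r$. If $h\le r$, a single level is good enough. If $h>r$, the input is so long that time $2^{O(r)}$ is polynomial. We may also assume that no single level earns a $1/r$ fraction of the optimum. Then some $n/r$ items earn more than the total weight of any one level. Hence about $n/r$ samples per level suffice to recognize a good solution on these items.

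\subsection{Step III: The Sample $\rightarrow$ SAT}
A solution of the sample has about $n/r$ bits, and we can check it by a CNF formula with that many variables. For 3SAT we must also control the size of the formula. A fingerprint of $h$ bits, which we can afford to enumerate, brings the size down to $(n/r)^2$. The two bounds in Theorem~\ref{thm:pricing}(a) come from the conditions $(n/r)^{\scnf}<r$ and $(n/r)^{2\sigma}<r$.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base two, and $n\ge2$. For a sum $X$ of independent $0/1$ variables we use the Chernoff bounds
\[
\Pr[X<\tfrac12\mathbb E X]\le e^{-\mathbb EX/8},
\qquad
\Pr[X\ge t]\le2^{-t}\quad\text{for }t\ge6\,\mathbb EX .
\]
A Boolean circuit with bounded fan-in can be turned into a 3CNF formula of linear size whose solutions are extensions of the circuit's accepted inputs. A satisfying assignment can be found with polynomially many calls to a decision algorithm. When we call a randomized algorithm many times, we first reduce its error by repetition.

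We quote two bounded-error reductions. Both start from a 3SAT formula of size $N$.

\begin{theorem}[{\cite[Lemma 6.3]{CLN}}]\label{thm:cln-pricing}
For every $\epsilon>0$ there is a constant $d_0$ such that the following holds for $d_0\le d\le N^{1-\epsilon}$. In time polynomial in its output, one can construct an instance of \UDP{} or \SMP{} with at most $(Nd)^{1+\epsilon}$ items, at most $d^{O(d)}N^{1+\epsilon}$ consumers and sets of size at most $d$, together with a number $Z$. The optimum is at least $Z$ if the formula is satisfiable and at most $Z/d^{1-\epsilon}$ otherwise.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{CLN}}]\label{thm:cln-is}
Let $\epsilon>0$ be small, let $t\le5\epsilon^2\log N$ be a positive integer, and let $d=2^{t(1/\epsilon^2+O(1/\epsilon))}$. In time $\poly(N,d)$ one can construct a graph with $n\le(Nd)^{1+\epsilon}$ vertices. Its independence number is at least $n/d^\epsilon$ if the formula is satisfiable and at most $n/d^{1-\epsilon}$ otherwise.
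\end{theorem}

\section{Approximability of $k$-Hypergraph Pricing}\label{sec:pricing}

Throughout this section $h=\lceil\log m\rceil+2$. Thus $2^h\le8m$, and time $2^{O(h)}$ is polynomial in the input. Every upper bound in Theorem~\ref{thm:pricing} follows from the next statement.

\begin{theorem}[From pricing to SAT]\label{thm:oracle}
Let $1\le r\le n$. There is a polynomial-time algorithm with a satisfiability oracle whose ratio is $O(r)$ for \UDP{} and $O(r\log^2n)$ for \SMP. It makes no query when $h\le r$. Its queries can all be taken from any one of the following classes:
\begin{enumerate}
\item[(i)] CNF formulas with $O((n/r)\log^2n)$ variables and length $\poly(n)$;
\item[(ii)] 3CNF formulas of size $O((n/r)^2\log^3n)$;
\item[(iii)] 3CNF formulas of size $O(h(n/r)(1+k/r)\log^2n)$.
\end{enumerate}
\end{theorem}

\subsection{From Pricing to Level Assignment}

\begin{definition}[Level assignment]
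An instance has $n$ items, levels $1,\dots,h$, and a list of \emph{tokens}. Token $\tau$ has a nonempty set $S_\tau$ of items, a level $j_\tau$ and a weight $w_\tau\ge0$. An \emph{assignment} $\ell$ maps items to $\{1,\dots,h,\infty\}$. It \emph{satisfies} $\tau$ if $\min_{i\in S_\tau}\ell(i)=j_\tau$. Its value $\val(\ell)$ is the total weight of the satisfied tokens.
\end{definition}

For \SMP{} we pass through an auxiliary objective. Write $M_c(p)=\max_{i\in S_c}p(i)$, and let
\[
M(p)=\sum_{c\,:\,M_c(p)\le B_c}M_c(p).
\]

\begin{lemma}\label{lem:max}
Some prices $p$ have $M(p)\ge\opt_{\SMP}/O(\log n)$. Conversely, from any $p$ one can compute prices whose \SMP{} revenue is at least $M(p)/O(\log n)$.
\end{lemma}

\begin{proof}
Let $p^*$ be optimal for \SMP. Choose $a$ uniformly from $\{0,\dots,\lfloor\log n\rfloor\}$, and keep each item independently with probability $2^{-a}$. Set $p(i)=2^{a-1}p^*(i)$ for kept items and $p(i)=0$ for the others.

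Consider a consumer $c$ who buys under $p^*$. Let her items have prices $q_1\ge\dots\ge q_u$, with sum $P\le B_c$. Grouping the ranks into the intervals $[2^a,2^{a+1})$ gives
\[
P\le\sum_{a\,:\,2^a\le u}2^aq_{2^a}.
\]
Fix $a$ with $2^a\le u$, and consider the event that the rank $\rho$ of her first kept item lies in $(2^{a-1},2^a]$. For $a=0$ this event is certain. For $a\ge1$ it has probability $y(1-y)\ge1/5$, where $y=(1-2^{-a})^{2^{a-1}}\in[1/2,e^{-1/2}]$. On this event,
\[
2^{a-1}q_{2^a}\le M_c(p)=2^{a-1}q_\rho\le\rho q_\rho\le P\le B_c .
\]
Her expected contribution to $M(p)$ is therefore at least $P/(10(\lfloor\log n\rfloor+1))$. Summing over consumers proves the first statement.

For the second, suppose $0<M_c(p)\le B_c$. The sum of the prices in $S_c$ lies between $M_c(p)$ and $nM_c(p)$. So for some $a\in\{0,\dots,\lceil\log n\rceil\}$, her cost under $2^{-a}p$ lies in $(M_c(p)/2,M_c(p)]$, and she pays it. The best of these scalings earns at least $M(p)/(2(\lceil\log n\rceil+1))$.
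\end{proof}

\begin{lemma}\label{lem:level}
A pricing instance can be converted in polynomial time to a level assignment instance with $n$ items, $h$ levels and sets of size at most $k$. An $\alpha$-approximate assignment yields $O(\alpha)$-approximate prices for \UDP{} and $O(\alpha\log^2n)$-approximate prices for \SMP.
\end{lemma}

\begin{proof}
Let $B>0$ be the largest budget. List the numbers $B,B/2,\dots,B/2^{h-1}$ as $\pi_1,\dots,\pi_h$, in increasing order for \UDP{} and in decreasing order for \SMP. Put $\pi_\infty=2B$ for \UDP{} and $\pi_\infty=0$ for \SMP. For each consumer $c$ and each $j\le h$ with $\pi_j\le B_c$, create a token with set $S_c$, level $j$ and weight $\pi_j$.

Under the prices $p(i)=\pi_{\ell(i)}$, the value $\val(\ell)$ equals the revenue in the case of \UDP, and equals $M(p)$ in the case of \SMP. In both cases the maximum of this objective over all prices is at least $B$.

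Take prices that maximize the objective. Round every price in $[B/2^{h-1},B]$ down to the list, and give all other items level $\infty$. Consumers who contributed less than $B/2^{h-1}$ account for at most $mB/2^{h-1}\le B/2$ in total. For every other contributing consumer, the item that determined her contribution still determines it, and its price has fallen by a factor of at most two. So the best assignment attains a quarter of the maximum. For \SMP, Lemma~\ref{lem:max} completes the proof.
\end{proof}

\subsection{Sampling Items and Tokens}

It remains to find an $O(r)$-approximate assignment. Let $\opt$ be the optimal value, and let $W$ be the largest total weight of one level. Giving every item that level earns $W$, and $\opt\le hW$.

The algorithm always keeps this constant assignment as a candidate, and returns the candidate of greatest value. If $h\le r$ it stops here. Otherwise it runs the steps below. In analyzing their value we may assume that
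\begin{equation}\label{eq:gap}
\opt>4rW .
\end{equation}

\paragraph{Phase 1: Items}
Put each item in a set $R$ independently with probability $1/r$. Abandon the trial if $R$ is empty or $|R|>1+4n/r$. Otherwise keep the tokens with $1\le|S_\tau\cap R|\le1+4k/r$, and replace their sets by $S_\tau\cap R$. Let $\opt_R$ be the optimum of this restricted instance. Extending an assignment on $R$ by $\infty$ gives an assignment of at least the same value in the original instance.

\begin{claim}\label{clm:items}
With probability at least $1/(4r)$, the trial is not abandoned and $\opt_R\ge\opt/(4r)$.
\end{claim}

\begin{proof}
Fix an optimal assignment. For each token that it satisfies, call one item attaining the minimum the \emph{owner} of the token. The owner lies in $R$ with probability $1/r$. Given this, each of the two upper bounds on size fails with probability at most $1/4$, by Markov's inequality.

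Let $Y$ be the weight of the kept tokens whose owners lie in $R$, with $Y=0$ for an abandoned trial. The restriction of the optimal assignment satisfies all these tokens. We have $\mathbb EY\ge\opt/(2r)$ and $Y\le\opt$, and the claim follows.
\end{proof}

We run $\lceil20r\rceil$ trials, so one of them succeeds except with probability $e^{-5}$. In each trial write $n'=|R|\le5n/r$. If $n'\log(h+1)\le h$, we try all $(h+1)^{n'}\le2^h$ assignments on $R$. So assume from now on that
\begin{equation}\label{eq:h}
h<n'\log(h+1).
\end{equation}
This implies $\log h=O(\log n)$.

\paragraph{Phase 2: Tokens}
Let $Q=2\lceil n'\log(h+1)\rceil+40=O(n'\log n)$. Try each value $V=2^gW$ with $0\le g\le\lfloor\log h\rfloor$. For each level make $Q$ independent draws. A draw returns a kept token $\tau$ of that level with probability $w_\tau/V$, and returns nothing with the remaining probability. This is well defined because $V\ge W$.

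The \emph{sample} consists of the returned tokens, where repeated draws count as different tokens. Call an assignment on $R$ \emph{acceptable} if it satisfies at least $Q/2$ tokens of the sample. We use the oracle to find an acceptable assignment, if there is one, and add it to the candidates.

\begin{claim}\label{clm:tokens}
Suppose $\opt_R/2<V\le\opt_R$. With probability at least $0.99$, an acceptable assignment exists and every acceptable assignment has value at least $V/12$.
\end{claim}

\begin{proof}
The number of sampled tokens satisfied by $\ell$ is a sum of independent $0/1$ variables with mean $Q\val(\ell)/V$, where the value is taken in the restricted instance. For an optimal $\ell$ the mean is at least $Q$. So it is acceptable except with probability $e^{-Q/8}\le e^{-5}$.

If $\val(\ell)<V/12$, the mean is below $Q/12$, and $\ell$ is acceptable with probability at most $2^{-Q/2}$. A union bound over all assignments gives $(h+1)^{n'}2^{-Q/2}\le2^{-20}$.
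\end{proof}

In a successful trial, \eqref{eq:gap} gives $W<\opt_R\le hW$. Hence one of the values $V$ meets the hypothesis of Claim~\ref{clm:tokens}. The resulting candidate has value at least $\opt_R/24\ge\opt/(96r)$.

\subsection{Encoding the Sample (Proof of Theorem~\ref{thm:oracle})}

We now show how to find an acceptable assignment with each class of queries. The sample has $n'$ items and at most $Q$ tokens on each of its $h$ levels. By~\eqref{eq:h}, a level, an item or a sampled token can be named with $O(\log n)$ bits.

\paragraph{Class (i)}
The variables encode the levels $\ell(i)$ for $i\in R$. For each $q\le Q/2$ they also encode a sampled token $\tau_q$ and an item $i_q$. This takes $O(n'\log^2n)$ bits. We require all names to be valid, and impose the following constraints:
\begin{itemize}
\item $\tau_q$ precedes $\tau_{q+1}$ in the sample, for each $q<Q/2$;
\item $i_q\in S_{\tau_q}$, for each $q$;
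\item for each $q$ and each $i\in R$: if $i\in S_{\tau_q}$ then $\ell(i)\ge j_{\tau_q}$, and if $i=i_q$ then $\ell(i)=j_{\tau_q}$.
\end{itemize}
An assignment $\ell$ extends to a solution exactly when it is acceptable. There are $\poly(n)$ constraints. Each involves $O(\log n)$ bits, so it can be written as $\poly(n)$ clauses without new variables.

\paragraph{Class (iii)}
Build a circuit that reads $\ell$, computes $\min_{i\in S_\tau}\ell(i)$ for every sampled token, and counts the satisfied tokens. Its size is $O(hQ(1+k/r)\log n)$, which is the stated bound.

\paragraph{Class (ii)}
Let $F$ be a set of sampled tokens. For each item define
\[
b_F(i)=\max\{j_\tau:\tau\in F,\ i\in S_\tau\},
\]
with $b_F(i)=0$ if there is no such token. An assignment that satisfies all of $F$ has $\ell(i)\ge b_F(i)$ for every $i$. For each sampled token $\tau$ put
\[
L_F(\tau)=\{i\in S_\tau:b_F(i)<j_\tau\},\qquad
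E_F(\tau)=\{i\in S_\tau:b_F(i)=j_\tau\}.
\]
If $\ell\ge b_F$, every other item of $S_\tau$ has level above $j_\tau$. Only $L_F(\tau)\cup E_F(\tau)$ is then needed to decide whether $\tau$ is satisfied.

\begin{lemma}[Fingerprint Lemma]\label{lem:finger}
For every assignment $\ell$ and integer $f\ge1$, there is a set $F$ of at most $f$ satisfied tokens such that every satisfied token $\tau$ has $|L_F(\tau)|\le n'/f$.
\end{lemma}

\begin{proof}
Scan the satisfied tokens in order of nonincreasing level. Add a token to $F$ if more than $n'/f$ of its items lie outside the sets of the tokens already in $F$. Each addition covers more than $n'/f$ new items, so $|F|\le f$.

An added token has $L_F(\tau)=\emptyset$. For any other satisfied token $\tau$, the items covered before it was scanned have $b_F(i)\ge j_\tau$, and at most $n'/f$ of its items were not covered.
\end{proof}

Take $f=\lceil h/\log(hQ+1)\rceil$ and enumerate all sets $F$ of at most $f$ sampled tokens. There are at most $(hQ+1)^f\le2^h(hQ+1)$ of them, which is polynomial in the input.

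For each $F$, build a circuit that reads $\ell$ and checks that $\ell\ge b_F$. It also checks that $\ell$ satisfies at least $Q/2$ of the tokens with $|L_F(\tau)|\le n'/f$. Every accepted assignment is acceptable. By Lemma~\ref{lem:finger}, every acceptable assignment is accepted for some $F$.

It remains to bound the size. The sets $L_F(\tau)$ used by the circuit have total size at most
\[
hQ\cdot n'/f\le Qn'\log(hQ+1).
\]
An item $i$ lies in $E_F(\tau)$ only for tokens of level $b_F(i)$, so the sets $E_F(\tau)$ have total size at most $Qn'$. By~\eqref{eq:h}, the number of tokens is at most $hQ=O(Qn'\log n)$. Each comparison of levels costs $O(\log n)$ gates. The circuit therefore has size $O(Qn'\log^2n)=O((n')^2\log^3n)$.

Together with Lemma~\ref{lem:level}, this proves Theorem~\ref{thm:oracle}. \qed

\subsection{Main Results (Proof of Theorem~\ref{thm:pricing})}

\paragraph{Upper bounds}
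Queries are made only when $h>r$, and we may spend time $2^{O(h)}\poly(n)$ on each of them.

For (a), let $r=n^a$ with $0<a<1$. If $a/(1-a)>\scnf$, choose $s$ strictly between these two numbers. A query of class (i) takes time $2^{O((n^{1-a}\log^2n)^s)}\poly(n)\le2^{O(r)}\poly(n)$. If $a/(1-a)>2\sigma$, choose $s>\sigma$ with $2s(1-a)<a$. A query of class (ii) then takes time $2^{O(r)}$. In either case we obtain ratio $O(n^a\log^2n)$ in polynomial time, so $\theta\le a$.

For (b), suppose 3SAT can be decided in time $2^{O(\log^cN)}$. Take $r=\log^cn$, which is at most $n$ for large $n$, and use class (ii). Each query takes time $2^{O(r)}$.

For (c), choose $s$ with $\sigma<s<\kappa$, and then $\delta>0$ with $s+\kappa\delta<\kappa(1-\delta)$. Take $r=k^{1-\delta}$. A query of class (iii) has size $N=O((h/r)\,nk^\delta\log^2n)$. Since $h>r$ and $s<1$,
\[
N^s=O\big((h/r)\,n^sk^\delta\log^2n\big)=O(h).
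\]
The algorithm thus runs in polynomial time, with ratio $O(k^{1-\delta}\log^2n)=O(k^{1-\delta/2})$.

\paragraph{Lower bounds}
We apply Theorem~\ref{thm:cln-pricing}. A polynomial-time algorithm whose ratio on its output is below $d^{1-\epsilon}$ decides 3SAT in time $2^{O(d\log d)}\poly(N)$.

For (a), suppose there is an $O(n^a)$-approximation with $a<1/2$. Take $d=\lceil N^b\rceil$ with $a/(1-a)<b<1$. For small $\epsilon$ we have $a(1+b)(1+\epsilon)<b(1-\epsilon)$, so the ratio is below $d^{1-\epsilon}$. Hence $\sigma\le b$, and in the limit $\sigma\le a/(1-a)$. This proves the bound when $\theta<1/2$. When $\theta=1/2$ it says only that $\sigma\le1$.

For (b), given ratio $O(\log^cn)$, take $\epsilon=1/2$ and $d=\lceil(\log N)^{2c+2}\rceil$. The resulting algorithm for 3SAT is quasi-polynomial.

For (c), choose $b$ with $\kappa/(1-\kappa)<b<\sigma$, and let $d=\lceil N^b\rceil$. For small $\epsilon<\delta$, the instance has at most $d^{1/\kappa}$ items. Add unused items until $n=\lceil d^{1/\kappa}\rceil$. Now $k=n^\kappa$ satisfies $d\le k=O(d)$. An $O(k^{1-\delta})$-approximation would give $\sigma\le b$, a contradiction. \qed

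\section{Subexponential-Time Approximation of Independent Set}\label{sec:is}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
\emph{Upper bound.} Split the vertices into $\lceil n^a\rceil$ parts of size at most $n'=\lceil n^{1-a}\rceil$. Solving each part exactly and keeping the best answer gives an $O(n^a)$-approximation. Exhaustive search shows $\mu(a)\le1$, so assume $\sigma<s<1$. Let $f=\lceil(n')^{2s/(1+s)}\rceil$.

Work inside one part, and write $\Gamma(F)$ for the set of neighbors of a vertex set $F$. Let $I$ be a maximum independent set. Start with $F=\emptyset$. While some $v\in I$ has more than $n'/f$ neighbors outside $\Gamma(F)$, add $v$ to $F$. This ends with $|F|\le f$. Define
\[
U_F=\{v\notin\Gamma(F): v\text{ has at most $n'/f$ neighbors outside }\Gamma(F)\}.
\]
Then $I\subseteq U_F$, and $U_F$ induces a graph of maximum degree at most $n'/f$.

Enumerate all sets $F$ of size at most $f$. Whether $U_F$ contains an independent set of a given size can be expressed by a 3CNF formula of size $O((n')^2/f+n'\log n)$. Since $((n')^2/f)^s\le f$, the total time is $2^{O(f\log n)}$. Letting $s$ decrease to $\sigma$ gives $\mu(a)\le2\sigma/(1+\sigma)$.

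\emph{Lower bound.} Fix $\mu>\mu(a)$, and choose $b$ with $a/(1-a)<b\le2$. Apply Theorem~\ref{thm:cln-is} with $t=\lceil b\epsilon^2\log N\rceil$. The graph has $n\le N^{1+b+O(\epsilon)}$ vertices, and the gap is at least $N^{b-O(\epsilon)}$. Since $a(1+b)<b$, an $O(n^a)$-approximation distinguishes the two cases when $\epsilon$ is small. Therefore
\[
\sigma\le(1+b+O(\epsilon))(1-a)\mu .
\]
Let $\epsilon$ tend to $0$ and $b$ tend to $a/(1-a)$. We get $\sigma\le\mu$.
\end{proof}

\section{Approximation Algorithm for Induced Matching in General Graphs}\label{sec:im}

We use a simple greedy bound. In a graph of maximum degree $D\ge1$, each edge of a matching is joined to at most $2D$ other edges of that matching. So a matching with $u$ edges contains an induced matching with at least $u/(2D+1)$ edges, which can be found greedily.

An ordinary fingerprint reduces the degree to $D$ at a cost of about $\log D$ bits per vertex of the fingerprint. We avoid this factor by drawing the fingerprint from a random sample. The price is that part of the solution is lost.

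\begin{lemma}[Degree reduction]\label{lem:degree}
Let $G$ have $n$ vertices and an induced matching $\mathcal M$ with $t\ge1$ edges. Given $t$ and $D\ge1$, one can list vertex sets that induce maximum degree at most $D$, in time $2^{O((n/D)\log(2n/t))}\poly(n)$. With probability at least $0.99$, one of these sets contains at least $t/2$ edges of $\mathcal M$.
\end{lemma}

\begin{proof}
If $D<4n/t$, list all sets of $2t$ vertices that induce maximum degree at most one. There are at most $(en/2t)^{2t}$ sets to examine, and $2t<8n/D$.

Otherwise put each vertex in a set $R$ independently with probability $p=4n/(tD)\le1$. Give up if $|R|>4pn$. For every $F\subseteq R$ with $|F|\le n/D$, run the following procedure and list the vertices that remain.
\begin{quote}
While the remaining graph has a vertex of degree greater than $D$, \emph{pick} the first such vertex $v$ in a fixed order. If $v\in F$, delete its remaining neighbors. In either case delete $v$.
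\end{quote}
The number of sets $F$ is at most $(16en/t)^{n/D}$.

For the analysis, run the procedure with $R\cap V(\mathcal M)$ in place of $F$. Call a picked vertex in this set a \emph{hit}. Each hit deletes more than $D$ vertices, so there are at most $n/D$ hits. Taking $F$ to be the set of hits reproduces the run, so its output is on our list unless we gave up.

Let $Z$ be the number of picked vertices in $V(\mathcal M)$. The membership of a vertex in $R$ is first examined when that vertex is picked. Hence the expected number of hits is $p\,\mathbb EZ$, and so $\mathbb EZ\le n/(pD)=t/4$.

Because $\mathcal M$ is induced, the only neighbor of a hit in $V(\mathcal M)$ is its partner. Every lost edge of $\mathcal M$ therefore has a picked end, and at most $Z$ edges are lost. By Markov's inequality, both $Z\le t/2$ and $|R|\le4pn$ hold with probability at least $1/4$. A constant number of repetitions completes the proof.
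\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:im}]
It is enough to achieve ratio $O(r)$ in time $2^{O(n/r)}\poly(n)$, since we can then multiply $r$ by a constant. We try every possible size $t$ of a maximum induced matching $\mathcal M$. Put $\Lambda=\log(2n/t)$, and note that $t\Lambda^2=O(n)$.

Apply Lemma~\ref{lem:degree} with $D=r\Lambda$, which takes time $2^{O(n/r)}\poly(n)$. We run the steps below on every listed induced subgraph $H$ and return the largest induced matching found. For the analysis, let $H$ contain at least $t/2$ edges of $\mathcal M$.

Compute a maximal matching of $H$. If it has at least $t\Lambda$ edges, the greedy bound gives an induced matching of size $t\Lambda/(2r\Lambda+1)=\Omega(t/r)$. Otherwise its end-vertices form a vertex cover $C$ of $H$ with $|C|\le2t\Lambda$. At least one of two cases holds, and we run the algorithms for both.

\emph{Case 1: at least $t/4$ edges of $\mathcal M$ have both ends in $C$.} Apply Lemma~\ref{lem:degree} to $H[C]$, with matching size $\lceil t/4\rceil$ and $D=r$. The exponent of the running time is
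\[
O\!\left(\frac{t\Lambda}{r}\log(16\Lambda)\right)=O(t\Lambda^2/r)=O(n/r).
\]
One listed subgraph has maximum degree at most $r$ and a matching with at least $t/8$ edges. Computing a maximum matching and applying the greedy bound gives size $\Omega(t/r)$.

\emph{Case 2: at least $t/4$ edges of $\mathcal M$ lie in $H$ and have exactly one end in $C$.} Here we use the idea of the bipartite algorithm of~\cite{CLN}. Split $C$ evenly into $\lceil r\rceil$ parts, and enumerate the subsets $X$ of each part. Test whether $X$ is independent and whether each $x\in X$ has a neighbor in $V(H)\setminus C$ that is adjacent to no other vertex of $X$.

If so, these neighbors are distinct. They are also pairwise nonadjacent, because $C$ is a vertex cover. We thus obtain an induced matching of size $|X|$. Some part contains the ends of at least $t/(4\lceil r\rceil)$ of the edges in question, and the set of those ends passes the test.
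\end{proof}

\section{Limits of Pairwise Recovery for Parameterized Clique}\label{sec:limit}

We write $H$ for Shannon entropy and $I$ for mutual information.

\begin{definition}[Recovery scheme]
Let $d\ge1$ and $s\ge2$ be integers. An \emph{$(m,d,K,s)$-recovery scheme} consists of jointly distributed finite random variables $X_1,\dots,X_m$ and $Y_1,\dots,Y_K$ with the following properties.
\begin{itemize}
\item The symbols $X_i$ are independent, and each has the same entropy $L>0$.
\item Every site $x\in[K]$ has $H(Y_x)\le dL$.
\item For every $i$, every set of $s$ sites contains distinct $x,y$ such that $X_i$ is a function of $(Y_x,Y_y)$.
\end{itemize}
\end{definition}

The subspace schemes of~\cite{CLZ} are the case in which the $X_i$ are uniform in a finite field and each $Y_x$ consists of at most $d$ linear forms in them. Theorem~\ref{thm:limit} states that every $(m,d,K,s)$-recovery scheme with $m\ge4(d+1)^3$ has $K<(4s)^{d+1}$.

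\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Measure entropy in units of $L$, and let $\eta=1/(2(d+1))$. Suppose $K\ge(4s)^{d+1}$. For $j=0,\dots,d+1$ we construct a set $S_j$ of sites and a random variable $Z_j$ such that
\[
|S_j|\ge(4s)^{d+1-j},\qquad H(Z_j)\le j(d+1),\qquad
H(Y_y\mid Z_j)\le d-j(1-\eta)\ \text{ for all }y\in S_j .
\]
For $j=d+1$ the set is nonempty and the last bound equals $-1/2$, a contradiction.

Start with $S_0=[K]$ and a constant $Z_0$. Suppose $S_j$ and $Z_j$ are given, with $j\le d$. Since the symbols are independent, every site $x$ satisfies
\[
\sum_{i=1}^m I(X_i;Z_j,Y_x)\le H(Z_j,Y_x)<(d+1)^2 .
\]
So fewer than $2(d+1)^3\le m/2$ indices $i$ have $I(X_i;Z_j,Y_x)>\eta$. By averaging, there is an index $i$ for which the set
\[
S'=\{x\in S_j: H(X_i\mid Z_j,Y_x)\ge1-\eta\}
\]
contains at least half of $S_j$.

Join two sites of $S'$ if together they recover $X_i$. This graph has no independent set of size $s$. Hence some site $x\in S'$ has at least $|S'|/s-1\ge(4s)^{d-j}$ neighbors. Let $S_{j+1}$ be the set of these neighbors, and let $Z_{j+1}=(Z_j,Y_x,X_i)$. Then $H(Z_{j+1})\le(j+1)(d+1)$.

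For $y\in S_{j+1}$, the symbol $X_i$ is a function of $(Y_x,Y_y)$. The chain rule gives
\[
H(Y_y\mid Z_{j+1})=H(Y_y\mid Z_j,Y_x)-H(X_i\mid Z_j,Y_x)\le H(Y_y\mid Z_j)-(1-\eta).
\]
This completes the induction.
\end{proof}

For bounded $d$ and large $m$ we thus have $s>K^{1/(d+1)}/4$, while~\cite{CLZ} achieves $s=K^{1/d}+1$. The reduction of~\cite{Note} is consistent with this bound, because its sites store a constant fraction of all the symbols. The theorem concerns recovery schemes only and does not exclude other kinds of reduction.

\section{Open Problems}

The main problem we leave open is total fixed-parameter inapproximability of independent set under $\mathsf{FPT}\ne\mathsf{W[1]}$. By Theorem~\ref{thm:limit}, even a gap of $K$ versus $K^{o(1)}$ needs more than recovering the solution's symbols from pairs of sites. One possibility is to encode the input graph as well as the solution.

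For pricing, does $n^{1/2-\epsilon}$-hardness for all $\epsilon>0$ imply $\sigma=1$? We obtain only $\scnf=1$ and $\sigma\ge1/2$. Reducing the size of the queries in Theorem~\ref{thm:oracle}(ii) to $(n/r)\,n^{o(1)}$ would prove the exact formula $\theta=\sigma/(1+\sigma)$. Finally, can the ratio in Theorem~\ref{thm:im} be made exactly $r$, and can the algorithm be derandomized?

\end{document}
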